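\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\C{\mathbb C}\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\E{\mathbb E}\def\m{\mathfrak m}
\def\cO{\mathcal O}\def\cN{\mathcal N}\def\cM{\mathcal M}
\def\cS{\mathcal S}\def\cC{\mathcal C}\def\di{\partial}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Covol}{Covol}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{div}

\title[The second term of the corrected Durfee bound]
{The second term of the corrected Durfee bound for arbitrary complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kerner and N\'emethi conjectured that $C_{n,r}p_g\le\mu$ for isolated complete
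intersection singularities of dimension $n\ge3$ and codimension $r$. We prove two
inequalities with their constant, without any non-degeneracy or largeness assumption.
The first gives the optimal second term of the bound, a multiple of the Milnor number of
a general hyperplane section. It shows that, among the germs of a given large order, the
homogeneous ones minimize $\mu-C_{n,r}p_g$ asymptotically. The second has no error term.
It implies that for $n\ge4$, in every codimension, the sum of the conjectured
inequalities for a germ and for its general hyperplane section is true.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $(X,0)=\{f_1=\dots=f_r=0\}\subset(\C^N,0)$ be an isolated complete intersection
singularity (ICIS) of dimension $n=N-r$. Its {\em order} $\nu$ is the least order of the
$f_j$. We always take a minimal embedding, so $\nu\ge2$.

Durfee \cite{Durfee} asked whether the geometric genus and the Milnor number satisfy
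$6p_g\le\mu$ when $n=2$. Kerner and N\'emethi showed that this, and its analogue
$(n+1)!p_g\le\mu$, fail for $r\ge2$. For $n\ge3$ they conjectured instead \cite{KN13}
\begin{equation}\label{conj}
C_{n,r}\,p_g\le\mu,\qquad
C_{n,r}=\binom{N-1}{n}\frac{N!}{r!\,\genfrac\{\}{0pt}{}{N}{r}},
\end{equation}
where the braces denote a Stirling number of the second kind. They proved (\ref{conj})
for homogeneous germs in \cite{KN13}, and for Newton non-degenerate germs with
sufficiently dilated diagrams in \cite{KN14}. For hypersurfaces of the latter kind they
also showed that the defect $\mu-(n+1)!p_g$ is at least that of a homogeneous germ of the
same order, and they suggested looking for an extension to complete intersections.

For surfaces see \cite{KolN}, \cite{Enokizono}. Arbitrary hypersurfaces have recently
been treated by reduction to characteristic $p$. Du proposed a proof of $(n+1)!p_g<\mu$
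by counting Frobenius coefficients on the first blowup (see the account in
\cite[\S1.2]{LYZ}), and Liu, Yau and Zhang \cite{LYZ} proved that homogeneous
hypersurfaces minimize the defect. Here we consider arbitrary germs of arbitrary
codimension.

\subsection{}
Let $X_i$ be a general $i$-dimensional linear section of $X$ and $\mu_i=\mu(X_i)$. Thus
$\mu_0+1$ is the multiplicity. We write $X'=X_{n-1}$, and denote its invariants by
$\mu'$, $p_g'$. Put
\[
\gamma_{n,r}=\frac{N-1}2\cdot\frac{C_{n,r}}{C_{n-1,r}}-N .
\]
This number is positive for $n\ge3$, see \S\ref{comb}. For example,
$\gamma_{n,1}=\frac{(n+1)(n-2)}2$ and $\gamma_{3,r}=\frac{r^2+7r+4}{3r(r+1)}$.

\begin{Theorem}\label{A}
For $n\ge3$ and $r\ge1$ there is a constant $b_{n,r}$ such that every ICIS of dimension
$n$ and codimension $r$ satisfies
\[
C_{n,r}\,p_g\ \le\ \mu-\gamma_{n,r}\,\mu'+b_{n,r}(\mu_{n-2}+\mu_{n-3}).
\]
Neither $C_{n,r}$ nor $\gamma_{n,r}$ can be increased.
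\end{Theorem}

\begin{Corollary}\label{corA}
Fix $n\ge3$ and $r$. Let $\delta(\nu)$ be the value of $\mu-C_{n,r}p_g$ for a homogeneous
ICIS of multidegree $(\nu,\dots,\nu)$. As $\nu\to\infty$, the minimum of $\mu-C_{n,r}p_g$
over all ICIS of order $\nu$ is $(1+O(1/\nu))\,\delta(\nu)$.
\end{Corollary}

Since $\delta(\nu)\sim\gamma_{n,r}\binom{N-2}{n-1}\nu^{N-1}$, and dilated diagrams have
large order, this contains the inequality of \cite[Theorem 1.1]{KN14} for $n\ge3$.

\subsection{}
The error term disappears if the hyperplane section enters through its genus.

\begin{Theorem}\label{B}
Every ICIS of dimension $n\ge4$ and codimension $r$ satisfies
\[
C_{n,r}\Big(p_g+\frac{n-1}{6}\,p_g'\Big)\ \le\ \mu+\mu'.
\]
\end{Theorem}

We will see that $C_{n,r}>2C_{n-1,r}$. Hence:

\begin{Corollary}\label{corB}
Let $n\ge4$. Then $(\mu-C_{n,r}p_g)+(\mu'-C_{n-1,r}p_g')\ge0$. If (\ref{conj}) fails for
$X$, then $X'$ satisfies the inequality $\frac{n-1}3C_{n-1,r}\,p_g'<\mu'$.
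\end{Corollary}

\begin{Remark}
1. We do not prove (\ref{conj}) itself in full. The germs left open have $p_g'$ small, as
in Corollary \ref{corB}, and have $\mu'/(\mu_{n-2}+\mu_{n-3})$ bounded in terms of $n,r$.

2. Homogeneous germs of large degree and codimension show that $\frac{n-1}6$ cannot be
replaced by a number larger than $\frac{n-1}3$.

3. For $r=1$, Theorem \ref{B} is weaker than \cite[Theorem 2]{LYZ}, whose correction terms
are the genera of the sections. These genera may vanish while $\mu'$ is large. To my
knowledge Theorem \ref{A} is new for hypersurfaces as well.
\end{Remark}

\subsection{}
As in the work of Du and in \cite{LYZ}, we count Frobenius coefficients and construct
elements by applying differential operators. For $r\ge2$ the symbols of these elements lie
in a truncated polynomial ring, whose exponents fill a cube, while the Milnor numbers are
computed by a simplex. A convexity argument (Lemma \ref{cube}) compares the two. It plays
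the role that the FKG-type inequality of \cite{KNfkg} plays in \cite{KN14}. Theorem
\ref{A} then follows from a cohomological estimate on the blowup. For Theorem \ref{B} we
repeatedly divide by a general linear form, and use Euler vector fields normal to $X$ to
show that enough elements are divisible.

\section{Preliminaries}
Throughout, $n\ge3$ and $\kappa=(N-1)/2$. Length is denoted by $\ell$. The letter $c$
stands for constants that may depend on $X$, but not on the characteristic.

\subsection{The cube and the simplex}\label{comb}
Let $U=(U_1,\dots,U_r)$ be uniformly distributed on $[0,1]^r$, and let $S=\sum U_j$. Since
$\E e^{tS}=((e^t-1)/t)^r$, the generating function of the Stirling numbers gives
\begin{equation}\label{C}
\frac1{C_{n,r}}=\frac{\E S^n}{n!\binom{N-1}n},\qquad
\frac{C_{n-1,r}}{C_{n,r}}=\frac{\E S^n}{(N-1)\,\E S^{n-1}}.
\end{equation}
Put $|a|=\sum a_j$ and $\Delta_k=\{a\in\R^r_{>0}:|a|=k\}$.

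\begin{Lemma}\label{cube}
Let $0<k<r$ and let $\phi$ be a bounded convex function on $\Delta_k$. The mean of $\phi$
over $\Delta_k\cap[0,1]^r$ is at most its mean over $\Delta_k$.
\end{Lemma}
\begin{proof}
Let $r\ge2$. We use the random exchange chain: choose $i<j$ and $u\in(0,1)$ uniformly, and
replace $(a_i,a_j)$ by $(a_i+a_j)(u,1-u)$. This is a random linear map, so its transition
operator $K$ preserves convexity.

Fix $a_i+a_j$ and the other coordinates. The resulting segment of $\Delta_k$ meets the cube
in a concentric subsegment. The mean of a convex function over the subsegment is at most
its mean over the segment. Therefore the mean of $K^m\phi$ over $\Delta_k\cap[0,1]^r$ is
non-decreasing in $m$.

The uniform measure on $\Delta_k$ is invariant. If two points are moved by the same random
maps, their expected squared distance is multiplied at each step by
$1-\frac{r+1}{3}\binom r2^{-1}<1$. So $K^m\phi$ converges pointwise to the mean of $\phi$
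over $\Delta_k$.
\end{proof}

\begin{Lemma}\label{stein}
Let $d\ge1$. Let $\rho\ge0$ be convex and homogeneous of degree one on $\R^r_{>0}$, and
bounded on $\Delta_1$. Let $\psi\ge0$ be Lipschitz on $[0,1]^r$, with
$\psi(a+b)\le\psi(a)+\rho(b)$. Then
\[
\E\Big[\big(S-\tfrac r2\big)\psi(U)^d\Big]\le
\frac d6\,\big(\E\psi(U)^d\big)^{1-1/d}\big(\E\rho(U)^d\big)^{1/d}.
\]
\end{Lemma}
\begin{proof}
Put $W_j=3U_j(1-U_j)$. By integration by parts (Stein's identity for the uniform law), the
left side is
\[
\tfrac d6\,\E\big[\psi^{d-1}\textstyle\sum_jW_j\di_j\psi\big]
\le\tfrac d6\,\E[\psi^{d-1}\rho(W)].
\]
The variable $W_j$ has mean $1/2$. Its distribution function $1-\sqrt{1-4t/3}$ crosses
that of $U_j$ once, from below, at $t=2/3$. So $W_j$ is dominated by $U_j$ in the convex
order, and by independence $\E\rho(W)^d\le\E\rho(U)^d$. Apply H\"older's inequality.
\end{proof}

Take $\psi(a)=\rho(a)=|a|$ and $d=n-1$. This gives
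$\E S^n/\E S^{n-1}\le\kappa-\frac{n-1}3$. By (\ref{C}) we get $C_{n,r}>2C_{n-1,r}$. We also
get $\gamma_{n,r}>0$, because $\frac23N(n-1)>N-1$.

\subsection{Reduction modulo $p$ and asymptotic lengths}
By finite determinacy we take $X$ algebraic. All our data are defined over a countable
algebraically closed subfield of $\C$. Exhaust it by finitely generated rings and
specialize. We obtain a sequence of reductions to algebraically closed fields of
characteristic $p\to\infty$, such that any finite collection of data has good reduction at
almost all terms. By generic freeness this applies to a finitely generated graded module
in all degrees at once. Limits and the symbols $O$, $o$ in $p$ refer to this sequence. We
keep the same names for the reduced objects.

Let $(A,\m)$ be the local ring of a normal complex singularity of dimension $d$. For an
ideal $\mathfrak a$ of finite colength put $\|\mathfrak a\|=(e(\mathfrak a)/d!)^{1/d}$,
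where $e$ is the multiplicity. A {\em graded family} is a collection of ideals $I_b$,
$b\in\N^r\times\Z$, with $I_bI_{b'}\subset I_{b+b'}$ and $I_b\supset\m^{c\sum|b_i|}$.

\begin{Lemma}\label{oko}
1. For a graded family there is a convex function $\rho$ on $\R^r_{>0}\times\R$,
homogeneous of degree one, such that $\ell(A/I_b)^{1/d}$ and $\|I_b\|$ are both
$\rho(b)+o(t)$ as $t\to\infty$, uniformly for $b/t$ in a compact set.

2. Suppose $(I_b^{(p)})$ are graded families in the reductions of $A$, with a common $c$,
and each element of $I_b$ reduces into $I^{(p)}_b$ for large $p$. Then
$\ell(A/I_b^{(p)})^{1/d}\le\rho(b)+o(p)$, uniformly for $b/p$ in a compact set.

3. Fix $\mathfrak a$ in characteristic zero. Uniformly for $j\le cp$ and for all ideals
$I\supset\m^{cp}$ in characteristic $p$,
\[
\ell(A/\mathfrak a^jI)^{1/d}\le\ell(A/I)^{1/d}+j\|\mathfrak a\|+o(p).
\]
\end{Lemma}
\begin{proof}
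Part 1 is the theory of Okounkov bodies \cite{LM}, \cite{KK}. We recall the argument in
order to check the uniformity in $p$.

Choose a flag on a resolution, beginning with a divisor $E_1$ over the closed point. It
gives a valuation $\val:A\setminus0\to\N^d$ with one-dimensional leaves. By Izumi's theorem
$\{\val_1\ge ct\}\subset\m^t$. The constant depends only on intersection numbers on the
resolution and on the normalized Rees algebra of $\m$ (cf.\ \cite{BFJ}), so it serves for
the reductions too. Hence, for $I\supset\m^t$, the length $\ell(A/I)$ is the number of
points of $\val(A)\setminus\val(I)$, and all these points have $\val_1<ct$.

Let $\cC$ be the closed cone spanned by $\val(A)$. Consider sets $G\subset\cC$ with
$G+\cC\subset G$ and with complement of diameter $O(t)$. Their boundaries are uniformly
Lipschitz, so the complement has $\Covol(G)+O(t^{d-1})$ lattice points. The complement is
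also star-shaped. Thus $\Covol(G)^{1/d}$ is proportional to the $L^d$ norm of its radial
function, and
\begin{equation}\label{BM}
\Covol(G+G')^{1/d}\le\Covol(G)^{1/d}+\Covol(G')^{1/d}.
\end{equation}
This is the complemented Brunn--Minkowski inequality, cf.\ \cite{MR}. It does not require
convexity.

By Khovanskii's theorem, a semigroup that generates a lattice contains all distant lattice
points of any closed subcone of the interior of its cone, and so does some finitely
generated subsemigroup. Apply this to $\{(\val g,b):g\in I_b\}$. Let $\rho(b)^d$ be the
covolume of the fibre of its cone over $b$. Together with (\ref{BM}) this gives part 1.

The number of values with $\val_1<t$ is the rank of $A\to H^0(\cO_{tE_1})$. It does not
increase under reduction, since $\cO_{tE_1}$ is flat. On the other hand, any finitely many
values are preserved for large $p$. So in the range $\val_1\le cp$ the value semigroup in
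characteristic $p$ differs from $\cC\cap\Z^d$ by $o(p^d)$ points. Part 2 follows by using a
finitely generated subsemigroup as above.

For part 3 fix $\epsilon>0$. Replacing $\cC$ by the cone of finitely many values changes
all counts by at most $\epsilon p^d$. Finitely many values of a power of $\mathfrak a$
give, after rescaling, a polyhedron $G'$ of covolume at most $\|\mathfrak a\|^d+\epsilon$.
The set $\val(\mathfrak a^jI)$ contains the lattice points of a bounded translate of
$\val(I)+jG'+\cC$. Apply (\ref{BM}) and let $\epsilon\to0$.
\end{proof}

\subsection{The Jacobian module}\label{jac}
Take general linear coordinates $x_1,\dots,x_N$, with $X'=X\cap\{x_N=0\}$. Let $R$ be the
local ring of the affine space and $\cO=R/(f_1,\dots,f_r)$. A prime denotes the
corresponding object for $X'$. Let $F_k$ be the degree $k$ part of $\cO[T_1,\dots,T_r]$, and
put
\[
\xi_i=\sum_j(\di_if_j)T_j,\qquad M=\cO\xi_1+\dots+\cO\xi_{N-1}\subset F_1 .
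\]
Choose a resolution $Y\to X$, an isomorphism off the origin, such that $\m\cO_Y=\cO_Y(-Z)$
and $\xi_1,\dots,\xi_N$ generate a locally free sheaf $\cN\subset\cO_Y^r$. The exceptional
set has dimension $n-1$, so $N-1$ general sections already generate $\cN$. The function
$x_N$ has divisor $Z+Y'$, where $Y'$ resolves $X'$. For $w\in\Z$ put
\[
M_{k,w}=H^0(Y,\Sym^k\cN\otimes\cO_Y(-wZ))\subset F_k .
\]
Then $M_{k,w}:x_N=M_{k,w-1}$. By finite generation,
\begin{equation}\label{AR}
M_{k,w+c}\subset\m^wM^k\subset M_{k,w}\qquad(w\ge0).
\end{equation}

The leading form of $\ell(F_k/\m^wM^k)$ is
$\sum_im_i\frac{k^{i+r-1}w^{n-i}}{(i+r-1)!\,(n-i)!}$, where $m_i$ is the Buchsbaum--Rim
multiplicity of $M|_{X_i}$, see \cite{KT}. By the remark on general sections, the Jacobian
module of $X_i$ is a reduction of $M|_{X_i}$. The L\^e--Greuel formula \cite{Looijenga}
therefore gives
\[
m_i=\mu_i+\mu_{i-1},\qquad\text{where }\mu_{-1}=1 .
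\]
Set $e_i=m_i/\binom{i+r-1}i$. By (\ref{C}), $e_i\,\E S^i/i!=m_i/C_{i,r}$.

Order the monomials $T^a$ by degree and then lexicographically. The {\em initial ideal} of
a submodule at $a$ consists of the coefficients of $T^a$ in those elements which involve no
larger monomial. The colength of the submodule is the sum of the colengths of its initial
ideals. The initial ideals $I_{a,w}$ of the modules $M_{|a|,w}$ form a graded family. Let
$\rho(a,w)$ be its function from Lemma \ref{oko}, and let $v(k,w)$ be the mean of
$\rho(a,w)^n$ over $\Delta_k$. Then
\begin{equation}\label{poly}
v(k,w)=\sum_{i=0}^n\frac{e_i\,k^iw^{n-i}}{i!\,(n-i)!}\qquad(w\ge0).
\end{equation}

\begin{Lemma}\label{polar}
1. $(\nu-1)e_{i-1}\le e_i$ for $1\le i\le n$.

2. Put $\theta=e_{n-2}/e_{n-1}\le1$ and $y_+=\max(y,0)$. For $w\ge0$,
\[
v(k,-w)\le\frac{e_nk^n}{n!}-\frac{e_{n-1}}{(n-1)!}\int_0^w(k-\theta j)_+^{n-1}\,dj .
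\]

3. Let $J\subset\cO'$ be the ideal of maximal minors of $(\di_if_j)_{i<N}$. Then
$e(J)\le r^{n-1}e_{n-1}$.
\end{Lemma}
\begin{proof}
1. The inclusion $M\subset\m^{\nu-1}F_1$ gives $e_i\ge(\nu-1)^ie_0$, which settles $i=1$.
By Minkowski's inequality $v^{1/n}$ is convex in $w$. Comparing its slopes at $w=0^+$ and
at infinity, we get $e_{n-1}/e_n\le(e_0/e_n)^{1/n}\le1/(\nu-1)$. The same argument applies
to $X_i$ for $i\ge2$.

2. The restriction of $M_{k,w}$ to $X'$ lies in $M'_{k,w}$. Hence
\[
\ell(F_k/M_{k,w})-\ell(F_k/M_{k,w-1})=\ell\big(F_k/(M_{k,w}+x_NF_k)\big)
\ge\ell(F'_k/M'_{k,w}).
\]
So $v(k,0)-v(k,-w)\ge\int_0^wv'(k,-j)\,dj$. Bound the convex function $(v')^{1/(n-1)}$ from
below by its tangent at $w=0^+$.

3. Let $s$ be the rank of $F_k'$. The product $\prod_{|a|=k}I'_{a,0}$ lies in the ideal of
maximal minors of $M'_{k,0}$, hence in the integral closure of $J^{ks/r}$. By (\ref{BM}),
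$\frac{ks}r\|J\|\le\sum_a\|I'_{a,0}\|$. Let $k\to\infty$ and apply H\"older's inequality on
$\Delta_1$.
\end{proof}

\subsection{The Frobenius thickening}\label{frob}
In characteristic $p$ put $B=R/(f_1^p,\dots,f_r^p)$. For $0\le a_j<p$ write
\[
T^a=\prod_j\frac{(p-1)!}{(p-1-a_j)!}f_j^{p-1-a_j}\in B,\qquad
\eta=T^0=(f_1\cdots f_r)^{p-1}.
\]
Let $B_k$ be the submodule generated by the $T^a$ with $|a|\le k$. Since the $f_j$ form a
regular sequence,
\[
\gr B=\cO[T_1,\dots,T_r]/(T_1^p,\dots,T_r^p).
\]
The derivation $\di_i$ maps $B_k$ to $B_{k+1}$ and induces multiplication by $\xi_i$.
Multiplication by $f_j$ induces $-\di/\di T_j$. Denote by $\bar M_{k,w}$ the image of
$M_{k,w}$ in $\gr_kB$.

\begin{Lemma}\label{model}
Fix $\alpha,\beta\in\R$ and let $w_k=\alpha k+\beta p+O(1)$ be integers. Then
\[
\sum_k\ell(\gr_kB/\bar M_{k,w_k})\le p^N\,\E\,v(S,\alpha S+\beta)+o(p^N).
\]
\end{Lemma}
\begin{proof}
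The left side is at most $\sum\ell(\cO/I_{a,w_{|a|}})$, summed over $a\in[0,p)^r$. Each
summand is $O(p^n)$. By Lemma \ref{oko}.2 the sum is at most
$p^N\E\rho(U,\alpha S+\beta)^n+o(p^N)$. Condition on $S$ and use Lemma \ref{cube}.
\end{proof}

Let $\omega$ be the residue of $dx_1\wedge\dots\wedge dx_N/(f_1\cdots f_r)$. For $s\in\R$
put
\[
\tau(s)=\{g\in\cO:\Div_Y(g\omega)\ge\lfloor sZ\rfloor\},\qquad P(s)=\ell(\cO/\tau(s)).
\]
Thus $P(0)=p_g$. Since $\tau(s+1):x_N=\tau(s)$, the difference $P(j+1)-P(j)$ is the colength
of $\tau(j+1)\cO'$. It is non-decreasing in $j$. For $j=0$ it equals $p_g'$, by adjunction
and Grauert--Riemenschneider vanishing. Therefore
\begin{equation}\label{jensen}
P(1)=p_g+p_g',\qquad P(j)\ge p_g+jp_g'\quad(j\in\Z).
\end{equation}
We use only finitely many of the numbers $P(j)$, so we may assume that they are preserved
by reduction.

Let $\Phi:R\to R$ be the $p^{-1}$-linear map which sends $(x_1\cdots x_N)^{p-1}$ to $1$ and
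the other monomials $x^\beta$, $\beta\in[0,p)^N$, to $0$. It induces $\Phi:B\to\cO$, and
\begin{equation}\label{basis}
u\mapsto(\Phi(x^\beta u))_{\beta\in[0,p)^N}\quad\text{is a bijection }B\to\cO^{p^N}.
\end{equation}
Moreover $\Phi(h\,\di_iu)=-\Phi(u\,\di_ih)$. The map $g\omega\mapsto\Phi(g\eta)\omega$ is
the Cartier operator of $X$. It preserves regular forms on $Y$. So $\Div(g\omega)\ge iZ$
implies $\Div(\Phi(g\eta)\omega)\ge\lfloor iZ/p\rfloor$, and this holds along each
exceptional divisor separately. For $t\in\Z$ define
\[
V_t=\Big\{u\in B:\ \Phi(\m^ju)\subset\tau\Big(\frac{t+j}p\Big)\text{ for all }j\ge0\Big\}.
\]
These submodules satisfy
\begin{equation}\label{V}
\m^c\eta\subset V_1,\qquad\di_iV_t\subset V_{t-1},\qquad V_t:x_N\subset V_{t-1}.
\end{equation}
For the last inclusion use $x_N\Phi(hu)=\Phi(x_N^{p-1}h\cdot x_Nu)$.

\section{Proof of the bound with the optimal second term}
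We prove Theorem \ref{A} by estimating the colength of $V_t$, for $t=-\kappa p+O(1)$, from
both sides.

\smallskip
{\bf Step 1.} By (\ref{basis}) and (\ref{jensen}),
\[
\ell(B/V_t)\ge\sum_{\beta\in[0,p)^N}
\Big(p_g+p_g'\Big\lfloor\frac{t+|\beta|}p\Big\rfloor\Big).
\]
The mean of $(t+|\beta|)/p$ tends to $1/2$. So does the mean of its fractional part. Hence
\begin{equation}\label{lower}
\ell(B/V_t)\ge p^Np_g-o(p^N).
\end{equation}

{\bf Step 2.} Consider $\hat B=R[T]/\sum_j(f_j+\di/\di T_j)R[T]$, with $\di_i$ acting as
$\di_i+\xi_i$. Its associated graded module is $\cO[T]$. In characteristic zero $\hat B$ is
the local cohomology $D$-module of $X$, which is regular holonomic. In characteristic $p$
it maps onto $B$, compatibly with the notation $T^a$ and with the action of the $\di_i$.

Let $W$ be the blowup of the origin in the ambient space. Let $E$ be the exceptional
divisor, $e$ its local equation, and $\cO_W(1)=\cO_W(-E)$. The vector fields tangent to $E$
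have the local basis $e\di_1,\dots,e\di_N$. In characteristic zero let $\cM_k$ be the sheaf
on $W$ obtained by applying the logarithmic operators of order $\le k$ to $1\in\hat B$,
inside the localization of $\hat B$ along $E$. Write $\cM_k/\cM_{k-1}=\cS_k(k)$. Then
$\cS=\bigoplus\cS_k$ is a quotient of the polynomial algebra over $\cO_W$ in $N$ variables,
and defines a coherent sheaf on $W\times\P^{N-1}$.

Ginsburg's theorem \cite[Appendix A]{Ginsburg}, see also \cite{Wu}, states that the
characteristic cycle of a logarithmic lattice in a regular holonomic module is the closure
of its characteristic cycle off the divisor. So $\cS$ is supported on the closure $\Lambda$
of the projectivized conormal bundle of $X\setminus0$. Here $\dim\Lambda=N-1$. The quotient
of $\cS$ by its $e$-torsion is $\cO_\Lambda$, and the torsion has support of dimension at
most $N-2$. By generic freeness we reduce $\cM_\bullet$ modulo $p$ together with $\cS$.

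A global section of $\cM_k(t)$ gives an element $u\in B_k$, since $B_k$ has depth $\ge2$.
We claim that $u\in V_{t-c}$. Locally on $W$ we have $u=\sum h_\alpha\di^\alpha\eta$ with
$h_\alpha\in e^{t+|\alpha|}\cO_W$. For $h\in\m^j$, integration by parts gives
$\Phi(hu)=\Phi(g\eta)$, where $g=\sum\pm\di^\alpha(hh_\alpha)\in e^{t+j}\cO_W$. Now use the
Cartier operator on $Y$.

The direct image of $\Sym^\bullet\cN$ on $W$ is a coherent graded module, isomorphic to
$\cS$ off $E$. After a bounded twist this isomorphism extends to a map into $\cS$. So the
image of $H^0(\cS_k(w))$ in $\gr_kB$ contains $\bar M_{k,w+c}$.

The cokernel of $H^0(\cM_k(t))\to H^0(\cS_k(k+t))$ is the kernel of
$H^1(\cM_{k-1}(t))\to H^1(\cM_k(t))$. The lengths of these kernels add up to at most
$\sum_kh^1(\cS_k(k+t))$. Therefore
\begin{equation}\label{upper}
\ell(B/V_{t-c})\le\sum_{k\le r(p-1)}
\Big(\ell(\gr_kB/\bar M_{k,k+t+c})+h^1(\cS_k(k+t))\Big).
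\end{equation}

{\bf Step 3.} We estimate the last term of (\ref{upper}). The torsion of $\cS$ contributes
$O(p^{N-1})$ to the sum, and so do boundedly many values of $k$. Thus we may take $k\ge c$
and replace $\cS_k(w)$ by $\cO_\Lambda(k,w)$, where $k$ is the twist from $\P^{N-1}$. By
Fujita vanishing, $H^1(\cO_\Lambda(k,w))=0$ for $k,w\ge c$.

Let $H\subset\Lambda$ be cut out by the strict transform of $\{x_N=0\}$. For $w\le c$, the
difference $h^1(\cO_\Lambda(k,w-1))-h^1(\cO_\Lambda(k,w))$ is at most the length of the
cokernel of
\[
H^0(\cO_\Lambda(k,w))\to H^0(\cO_H(k,w)).
\]
The image contains $H^0(\cO_H(k,c+1))$. So this length is at most
$\sum_{j=w}^ch^0(\cO_{H\cap E}(k,j))$.

For a coherent sheaf on the projective space $E$, the number $h^0$ is a non-decreasing
function of the twist. Further, $H\cap E$ has dimension $N-3$, and the degree of the nef
bundle $\cO(1,0)$ on it is the mixed multiplicity $m_{n-2}$. Hence each summand is at most
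$m_{n-2}k^{N-3}/(N-3)!+O(k^{N-4})$. For $w\le0$ and $k,|w|\le cp$ we obtain
\[
h^1(\cO_\Lambda(k,w))\le\frac{w^2}2\cdot\frac{m_{n-2}k^{N-3}}{(N-3)!}+O(p^{N-2}).
\]
Put $w=k+t$ and sum over $k$. Then (\ref{lower}), (\ref{upper}) and Lemma \ref{model} give
\begin{equation}\label{main}
p_g\le\E\,v(S,S-\kappa)+\frac{\kappa^N}{N!}\,m_{n-2}.
\end{equation}

{\bf Step 4.} In this step the implied constants depend only on $n,r$. By (\ref{poly}) and
Lemma \ref{polar}, for $0<k\le r$ and $|w|\le N$,
\[
v(k,w)\le\frac{e_nk^n}{n!}+\frac{e_{n-1}k^{n-1}w}{(n-1)!}+O(m_{n-2}).
\]
Insert this in (\ref{main}) and use (\ref{C}):
\[
C_{n,r}p_g\le m_n+\Big(N-1-\kappa\frac{C_{n,r}}{C_{n-1,r}}\Big)m_{n-1}+O(m_{n-2}).
\]
Since $m_n=\mu+\mu'$ and $m_{n-1}=\mu'+O(m_{n-2})$, this is the required inequality.

For a homogeneous germ of multidegree $(\nu,\dots,\nu)$ one has $e_i=\nu^r(\nu-1)^i$ and
$p_g=\sum_i(-1)^{r-i}\binom ri\binom{i\nu}N$, see \cite[\S2]{KN13}. Up to $O(\nu^{N-2})$
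this gives $\mu'=\binom{N-2}{n-1}\nu^{N-1}$ and
\[
\mu=\binom{N-1}n\nu^N-N\mu',\qquad
p_g=\binom{N-1}n\frac{\nu^N}{C_{n,r}}-\frac{\kappa\mu'}{C_{n-1,r}} .
\]
So $\delta(\nu)=\gamma_{n,r}\mu'+O(\nu^{N-2})$, and both constants are optimal. This proves
Theorem \ref{A}.

Finally, for any germ of order $\nu$ we have $e_0\ge\nu^r$. Lemma \ref{polar}.1 gives
$m_{n-2}\le m_{n-1}/(\nu-1)$ and $m_{n-1}\ge\binom{N-2}{n-1}\nu^r(\nu-1)^{n-1}$. Corollary
\ref{corA} follows. \qed

\section{A bound without an error term}
\subsection{An auxiliary estimate by normal Euler fields}\label{euler}
In characteristic $p$ consider the submodule
\[
G=\{u\in B:\ \Phi(x_N^{p-1}Ru)\subset\tau(1)\}.
\]
It contains $V_1$ and is stable under $\di_1,\dots,\di_{N-1}$. In the coordinates
(\ref{basis}) it is given by $\Phi(x^\beta u)\in\tau(1)$ for $\beta_N=p-1$, and
$\Phi(x^\beta u)\in\tau(0)$ for the other $\beta$. The module $G:x_N$ is given by
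$\Phi(x^\beta u)\in\tau(0)$ for all $\beta$. Therefore
\begin{equation}\label{G}
\ell(B/G)\ge p^Np_g,\qquad
\ell\big(B/(G+x_NB)\big)=\ell\big((G:x_N)/G\big)=p^{N-1}p_g' .
\end{equation}

For $k\ge|a|$ let $K_a^k\subset\cO'$ be the initial ideal at $a$ of the image of
$G\cap B_k$ in $B'=B/x_NB$. These ideals increase with $k$. For $k\ge r(p-1)$ they equal
the initial ideal $K_a$ of the image of $G$. By (\ref{V}) they all contain $\m^{cp}$. The
next lemma limits the speed at which they increase.

\begin{Lemma}\label{speed}
For $0\le j<p$ one has $J^jK_a^{|a|+j}\subset K_a^{|a|}$.
\end{Lemma}
\begin{proof}
Let $g$ be a maximal minor of $(\di_if_l)_{i<N}$. By Cramer's rule there are vector fields
$\vartheta_1,\dots,\vartheta_r$ in $\sum_{i<N}R\di_i$ with $\vartheta_i(f_l)=g\delta_{il}$.
The field $\mathcal E=\sum f_i\vartheta_i$ preserves $G$ and commutes with $x_N$. It maps
$R$ into $(f_1,\dots,f_r)$, and $\mathcal Ef_l=gf_l$. So $\mathcal E+(k+r)g$ preserves the
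filtrations of $B$ and $B'$, and acts on $\gr_i$ as multiplication by $(k-i)g$. In
particular it maps $B_k$ to $B_{k-1}$.

Let $u\in G\cap B_{|a|+j}$ have image in $B'_{|a|}$. Apply these operators to $u$ for
$k=|a|+j,\dots,|a|+1$, with any minors $g_1,\dots,g_j$. The result lies in $G\cap B_{|a|}$.
Its class in $\gr_{|a|}B'$ is that of $u$ multiplied by $j!\,g_1\cdots g_j$, and $j!\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Put $d=n-1\ge3$ and
\[
D=\frac{\mu+\mu'}{C_{n,r}}-p_g,\qquad\lambda=\Big(\frac{e_d}{d!}\Big)^{1/d},\qquad
L=(\E S^d)^{1/d},\qquad Q=(\lambda L)^d .
\]
Note that $r/2\le L\le r$. We have to show that $D\ge\frac d6p_g'$.

\smallskip
{\bf Step 1.} Put $G_k=G\cap V_{1-k}\cap B_k$ and $q_k=\ell(B_k/G_k)$. By (\ref{V}), $G_k$
contains the derivatives of order $k$ of $\m^c\eta$ with respect to $x_1,\dots,x_{N-1}$. By
(\ref{AR}), its image in $\gr_kB$ contains $\bar M_{k,c}$.

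We get further elements of $G_{k+1}$ by dividing by $x_N$. The kernel and the cokernel of
$x_N$ on $B_k/G_k$ have the same length. This length is at least
\[
b_k=\ell\big(B_k/(G\cap B_k+x_NB_k)\big)=\sum_{|a|\le k}\ell(\cO'/K_a^k).
\]
Suppose $u\in B_k$ and $x_Nu\in G_k$. Then $u\in V_{-k}$, and $\Phi(Ru)\subset\tau(0)$. Thus
$u\in G_{k+1}$ as soon as $\Phi(x_N^{p-1}x^\beta u)\in\tau(1)$ for all
$\beta\in[0,p)^{N-1}$. For $|\beta|>k$ this holds because $u\in V_{-k}$. Each of the other
$\beta$ imposes at most $\ell(\tau(0)/\tau(1))=p_g'$ conditions. Hence
\[
q_{k+1}\le q_k-b_k+p_g'\cdot\#\{\beta\in[0,p)^{N-1}:|\beta|\le k\}
+\ell(\gr_{k+1}B/\bar M_{k+1,c}).
\]

Sum over $0\le k<(N-1)(p-1)$. The last $q_k$ is at least $p^Np_g$, and
$\sum_a\ell(\cO'/K_a)=p^{N-1}p_g'$, both by (\ref{G}). The mean of $|\beta|$ is
$\kappa(p-1)$. Using Lemma \ref{model}, we get
\begin{equation}\label{sum}
p^ND+o(p^N)\ \ge\ \sum_a(\kappa p-|a|)\,\ell(\cO'/K_a)
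+\sum_{j\ge0}\sum_a\ell\big(K_a/K_a^{|a|+j}\big).
\end{equation}
Here and below $a$ runs over $[0,p)^r$. Pass to a subsequence along which the double sum,
divided by $p^N$, has a limit $\Theta\ge0$.

\smallskip
{\bf Step 2.} We estimate the first sum of (\ref{sum}). The image of $G$ in $B'$ is stable
under the $f_j$ and under $\di_1,\dots,\di_{N-1}$. So the ideals $K_a$ decrease in each
coordinate of $a$. Also $\mathfrak a_bK_a\subset K_{a+b}$ whenever $a+b\in[0,p)^r$, where
$\mathfrak a_b$ is the initial ideal of $(M|_{X'})^{|b|}$ at $b$. By (\ref{AR}) the ideals
$\mathfrak a_b$ have the asymptotic function $\rho'(b,0)$.

By Lemma \ref{oko}.3 the functions $a/p\mapsto\ell(\cO'/K_a)^{1/d}/p$ are uniformly
Lipschitz, up to an error $o(1)$. A subsequence converges uniformly to a Lipschitz function
$\psi$ on $[0,1]^r$. Parts 1 and 3 of that lemma give $\psi(a+b)\le\psi(a)+\rho'(b,0)$. We
have $\E\psi(U)^d=p_g'$, and $\E\rho'(U,0)^d\le Q$ by Lemma \ref{cube}.

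Write $p_g'=z^dQ$. Since $\kappa-r/2=d/2$, Lemma \ref{stein} and (\ref{sum}) give
\begin{equation}\label{D1}
D\ge\Big(\frac d2z^d-\frac d6z^{d-1}\Big)Q+\Theta .
\end{equation}
This proves the theorem when $z\ge1/2$. The bound $|a|\le rp$ in (\ref{sum}) gives
$D\ge\frac{d-r}2p_g'$, which proves it when $3r\le2d$. So from now on
\[
z<\frac12,\qquad L\ge\frac r2\ge\frac{2d+1}6 .
\]
After passing to a further subsequence, define $\zeta\ge0$ by
\[
\zeta^dQ=\lim p^{1-N}\sum_a\ell(\cO'/K_a^{|a|}).
\]

{\bf Step 3.} Suppose $\zeta\le3/4$. Let $A_k=\gr_kB/\gr_kG$. Then
$\ell(A_k/x_NA_k)=\sum_{|a|=k}\ell(\cO'/K_a^k)$. Further, $x_N^jA_k$ is a quotient of
$\gr_kB/\bar M_{k,c-j}$. Hence
\[
\ell(A_k)\le\ell(\gr_kB/\bar M_{k,c-j})+j\,\ell(A_k/x_NA_k).
\]
Take $j=\lfloor pL/4\rfloor$ and sum over $k$. By (\ref{G}) and Lemma \ref{model},
\[
p_g\le\E\,v(S,-L/4)+\tfrac L4\zeta^dQ .
\]
Now apply Lemma \ref{polar}.2. By Minkowski's inequality $\E(S-t)_+^d\ge(L-t)^d$ for
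$0\le t\le L$. We obtain
\[
D\ge QL\int_{3/4}^1(y^d-\zeta^d)\,dy
\ge\frac{2d+1}{24}\Big(\big(\tfrac74\big)^d-\big(\tfrac32\big)^d\Big)2^{-d}Q .
\]
The bracket is $127/64$ for $d=3$ and exceeds $2$ for $d\ge4$. In both cases it is at least
$4d/(2d+1)$. So $D\ge\frac d62^{-d}Q\ge\frac d6p_g'$.

\smallskip
{\bf Step 4.} Suppose $\zeta>3/4$. By Lemma \ref{polar}.3, $\|J\|\le r\lambda$. Lemmas
\ref{speed} and \ref{oko}.3 give, for $j<p$,
\[
\ell(\cO'/K_a^{|a|+j})^{1/d}\ge\ell(\cO'/K_a^{|a|})^{1/d}-jr\lambda-o(p).
\]
Apply Minkowski's inequality to the sum over $a$, and keep only the terms with
$j\le pL/(4r)$ in the definition of $\Theta$:
\[
\Theta\ge\int_0^{L/(4r)}\Big(\big(\tfrac34\lambda L-tr\lambda\big)^d-p_g'\Big)dt
=\frac{QL}r\int_{1/2}^{3/4}(y^d-z^d)\,dy
\ge\frac Q8\Big(\big(\tfrac58\big)^d-z^d\Big).
\]
Put $y=2z\in[0,1)$ and $h=dy^{d-1}(1-y)$. Then $h\le(1-1/d)^{d-1}\le4/9$ and $1-y^d\ge h$.
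By (\ref{D1}),
\[
\frac{2^d}Q\Big(D-\frac d6p_g'\Big)\ge\frac{(5/4)^d-y^d}8-\frac h3
\ge\frac{61}{512}-\frac{5h}{24}>0 .
\]
This completes the proof. \qed

\end{document}
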